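\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\let\n\noindent
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The exact power of 2 in the number of jagged partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $j(n)$ of jagged partitions of $n$, which is also the number of overpartitions of $n$, is known to be divisible
by any fixed power of 2 for almost all $n$. We determine the exact power of 2 in $j(n)$ for more than 99\% of all $n$. Its
exponent is the number of prime factors of $n$ plus a small excess, and the first eight values of the excess occur with the
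Cohen--Lenstra probabilities. This comes from a congruence between $j(n)$ and a value of the Dirichlet $L$-function of
$\Q(\sqrt{-n})$, to a modulus that doubles with each prime factor of $n$. Applications to class groups and to congruences
along arithmetic progressions are given.
\end{abstract}

\section{Introduction}

A jagged partition of $n$ is a sequence $(n_1,\dots,n_m)$ of non-negative integers that add up to $n$ and obey
\begin{equation}
n_m\geq1\,,\qquad n_i\geq n_{i+1}-1\,,\qquad n_i\geq n_{i+2}\,.
\end{equation}
Their number $j(n)$ was studied by Fortin, Jacob and Mathieu \cite{FJM}. Its generating function is
\begin{equation}\label{gen}
\sum_{n\geq0}j(n)q^n=\prod_{i\geq1}\frac{1+q^i}{1-q^i}=\frac1{\theta(-q)}\,,\qquad \theta(q)=\sum_{x\in\Z}q^{x^2}\,,
\end{equation}
so that $j(n)$ also counts the overpartitions of $n$ \cite{CoLo}. It was found in \cite{FJM} that $j(n)$ tends to contain a
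high power of 2, and in particular that 64 always divides $j(8n+7)$.

Many further congruences modulo powers of 2 have followed, see for instance \cite{HS,GM}. Mahlburg \cite{Mah} proved that
$64\mid j(n)$ for almost all $n$, and conjectured the same for every power of 2. This conjecture was recently proved by Kim
\cite{Kim}. These results bound the 2-adic valuation $v(j(n))$ from below. They leave open the question behind them: how
large is $v(j(n))$, and what decides it? To our knowledge, no upper bound of the right order was known on any set of positive
density.

We answer this question for all but a small proportion of the integers. Take $n$ squarefree for simplicity, with $t$ odd prime
factors, and write
\begin{equation}\label{excess}
v(j(n))=\begin{cases}t+2+\delta(n)&\text{if }n\not\equiv7\bmod8\,,\\ t+4+\delta(n)&\text{if }n\equiv7\bmod8\,.\end{cases}
\end{equation}
The main result (Theorem 11) is that for $e=0,1,\dots,7$, the proportion of $n$ with $\delta(n)=e$ is exactly
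\begin{equation}\label{pie}
\pi_e=2^{-e}\prod_{i>e}(1-2^{-i})\,.
\end{equation}
These eight numbers are approximately
\begin{equation}
0.2888,\quad0.2888,\quad0.1925,\quad0.1100,\quad0.0587,\quad0.0303,\quad0.0154,\quad0.0078\,,
\end{equation}
and their sum exceeds $0.992$. The number $\pi_e$ is the Cohen--Lenstra probability \cite{CL} that a finite abelian 2-group has
order $2^e$, and we exhibit the group. It follows that $v(j(n))\sim\log\log n$ along a set containing more than 99\% of all
integers. We expect (\ref{pie}) to hold for every $e$, which would give 100\%, but we do not prove this (see Remark 15).

The first value of the excess has a classical description. For squarefree $n>1$ with $n\not\equiv7$ mod 8, we show that
$\delta(n)=0$ if and only if the class group of $\Q(\sqrt{-n})$ has no element of order 4. For example,
\begin{equation}
j(21)=2^4\cdot619\,,\quad\delta(21)=0\,;\qquad j(14)=2^4\cdot65\,,\quad\delta(14)=1\,,
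\end{equation}
and the two class groups are $(\Z/2)^2$ and $\Z/4$. Class numbers were met before in this subject by Bringmann and Lovejoy
\cite{BL}, in a signed count of overpartitions by rank. Here they govern $j(n)$ itself.

The proof runs as follows. The series (\ref{gen}) is not a Hecke eigenform, but 2-adically it is very close to one. This was
observed by Garvan and Morrow \cite{GM}, and the form of it that we need is derived in section 2. A congruence to a fixed
modulus cannot by itself determine $v(j(n))$, which tends to infinity for typical $n$. The key step, in section 3, is a
criterion that gains one more factor 2 for each prime factor of $n$, with no loss in the constant, from a check on four
coefficients. Divisibility that grows with the number of prime factors was obtained earlier by Ono and Taguchi \cite{OT} in
integral weight, and by Wang for certain spaces with eta multiplier, after a fixed scaling (see the account in the introduction
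of \cite{Kim}). In section 4 the criterion is applied to the difference between (\ref{gen}) and an Eisenstein series. This
gives a congruence between $j(n)$ and Dirichlet $L$-values (Theorem 8). In section 5 the distribution of these $L$-values is
obtained from two deep theorems, due to Flach \cite{Fl} and to Smith \cite{Sm1,Sm2}.

\section{Hecke action on the generating function}

We write $v$ for the 2-adic valuation and $a_F(n)$ for the coefficient of $q^n$ in a series $F$. A congruence $x\equiv y$ mod
$2^c$ means $v(x-y)\geq c$. The letters $\ell$ and $p$ denote odd primes.

\medskip
\n{\bf Definition 1.} Let $n=2^am$ with $m$ odd. We denote by $t(n)$ the number of odd primes that divide $n$ to an odd power.
Let $m_0$ be the element of $\{1,3,5,15\}$ congruent to $m$ mod 8, and put $n_0=2^am_0$. Set $\beta=4$ if $a$ is even and
$m_0=15$, and $\beta=2$ otherwise. Finally,
\begin{equation}
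b(n)=t(n)+\beta\,,\qquad\delta(n)=v(j(n))-b(n)\,.
\end{equation}

This agrees with (\ref{excess}). With $q=e^{2\pi iz}$, put
\begin{equation}
f=\frac1\theta=\sum_{n\geq0}(-1)^nj(n)q^n\,,\qquad\Phi=\sum_{n\ \rm odd}\sigma(n)q^n\,,\qquad
\la=\frac{16\,\Phi}{\theta^4}=16q-128q^2+\cdots\,.
\end{equation}
Legendre's function $\la$ is a Hauptmodul for $\Gamma_0(4)$, with values $0,1,\infty$ at the cusps $\infty,0,\frac12$.

We follow the conventions of \cite{Sh} for half-integral weight. In weight $k+\frac12$ and real character $\chi$, the
coefficient of $q^n$ in $T(\ell^2)F$ is
\begin{equation}\label{hecke}
a_F(\ell^2n)+\chi(\ell)\leg{(-1)^kn}{\ell}\ell^{k-1}a_F(n)+\ell^{2k-1}a_F(n/\ell^2)\,.
\end{equation}
Unless another weight is specified, $T(\ell^2)$ refers to $k=-1$. We set
\begin{equation}
e_\ell=1+\ell^{-3}\,,\qquad\cL=f\la\,\Z_2[\la]\,,
\end{equation}
and note that $e_\ell\equiv1+\ell$ mod 16.

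\medskip
\n{\bf Proposition 2.} For every $\ell$,
\begin{equation}
(T(\ell^2)-e_\ell)\,\cL\subset16\,\cL\,,\qquad(T(\ell^2)-e_\ell)f\in2^8\cL\,.
\end{equation}

\n{\it Proof.} The form $\theta$ vanishes only at the cusp $\frac12$. Hence the products $fP(\la)$, with $P$ a polynomial, are
exactly the weakly holomorphic forms of weight $-\frac12$ on $\Gamma_0(4)$ that are holomorphic at $\infty$ and 0. It follows
that $T(\ell^2)(fP)=f\cdot\cT P$ for a linear operator $\cT$ on $\Q[\la]$. Write $\cT\la^i=\sum_hc_{hi}\la^h$. The constant term
of (\ref{hecke}) gives
\begin{equation}\label{atzero}
(\cT P)(0)=e_\ell P(0)\,.
\end{equation}
We examine the three cusps in turn.

The expansion of $fP$ at $\infty$ is 2-integral if and only if $P\in\Z_2[\la/16]$. By (\ref{hecke}), $T(\ell^2)$ preserves this
property. Thus $16^{h-i}c_{hi}\in\Z_2$.

The modular transformation that exchanges $\theta$ with $\theta_2=2q^{1/4}(1+q^2+\cdots)$ replaces $\la$ by $1/\la$. Up to a
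constant independent of $P$, the expansion of $fP$ at $\frac12$ is therefore $2\theta_2^{-1}P(1/\la)$. This is 2-integral if
and only if $P\in\Z_2[16\la]$. Again $T(\ell^2)$ preserves the property. Indeed, let $\gamma\in SL_2(\Z)$ send $\infty$ to
$\frac12$, and let $\alpha$ be one of the upper triangular matrices of determinant $\ell^2$ that define $T(\ell^2)$. The cusp
$\alpha(\frac12)$ is equivalent to $\frac12$, so $\alpha\gamma=\gamma'\gamma\alpha'$ with $\gamma'\in\Gamma_0(4)$ and $\alpha'$
an integral upper triangular matrix of determinant $\ell^2$. The new coefficients at $\frac12$ are thus sums of old ones,
multiplied by roots of unity and powers of $\sqrt\ell$. This gives $16^{i-h}c_{hi}\in\Z_2$, and so
\begin{equation}\label{offdiag}
c_{hi}\in16^{|h-i|}\,\Z_2\,.
\end{equation}

In particular $\cT\la^i\equiv c_{ii}\la^i$ mod 16. The Fricke involution commutes with $T(\ell^2)$, fixes $f$ and exchanges $\la$
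with $1-\la$. Hence also $\cT(1-\la)^i\equiv c_{ii}(1-\la)^i$ mod 16. Setting $\la=0$ and using (\ref{atzero}), we find
$c_{ii}\equiv e_\ell$ mod 16. So $\cT-e_\ell$ maps $\Z_2[\la]$ into $16\la\Z_2[\la]$, which proves the first assertion.

The polynomial $\cT1-e_\ell=\sum_{h\geq1}c_{h0}\la^h$ vanishes at $\la=0$, and by the same symmetry at $\la=1$. By
(\ref{offdiag}), $2^8$ divides $c_{h0}$ for $h\geq2$. It therefore divides $c_{10}$ too.

\medskip
Since 16 divides $\la$, the second assertion contains the congruence $T(\ell^2)f\equiv e_\ell f$ mod $2^{12}$ (cf.\ \cite{GM}).
We shall also need some initial values, which are computed in the appendix.

\medskip
\n{\bf Lemma 3.} Let $n=2^am_0$ with $a\geq0$ and $m_0\in\{1,3,5,15\}$. Then $v(j(n))=1$ if $n$ is a square and $v(j(n))=b(n)$
otherwise. Moreover $v(a_F(n))\geq b(n)+2$ for all $F\in\cL$.

\section{A divisibility criterion for 2-adic forms}

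\n{\bf Definition 4.} Let $\kappa\in\Z_2$, and let $\chi$ be the trivial character or $\leg2\cdot$. We denote by
$\cM_\kappa(\chi)$ the set of uniform 2-adic limits of sequences $F_i$, where $F_i$ is a $\Q_2$-linear combination of
holomorphic modular forms with rational coefficients, of weight $k_i+\frac12$, level a power of 2 and character $\chi$, and
$k_i\to\kappa$ in $\Z_2$. A \emph{2-adic form} is an element of $\cM_{-1}(\chi)$.

\medskip
Since $\theta^{2^i}\to1$, the series $f$ and the elements of $\cL$ are 2-adic forms with trivial character.

\medskip
\n{\bf Theorem 5.} Let $N\subset\cM_{-1}(\chi)$ be a $\Z_2$-module of series supported on odd exponents, with uniformly bounded
denominators. Suppose that
\begin{enumerate}
\item[(i)] $(T(\ell^2)-1-\ell)N\subset4N$ for every $\ell$;
\item[(ii)] $v(a_F(m))\geq t(m)$ for all $F\in N$ and $m=1,3,5,15$.
\end{enumerate}
Then $v(a_F(m))\geq t(m)$ for all $F\in N$ and all odd $m$.

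\medskip
The proof uses modular forms mod 2 of integral weight, and we first recall the standard facts about them (cf.\ \cite{DI},
section 12, and \cite{Be}). By a \emph{form mod 2 of level $M$}, with $M$ even, we mean the reduction of a holomorphic form of
some integral weight on $\Gamma_1(M)$ with coefficients in $\Z_2$. In a given weight, the operators $T_\ell$ and
$\langle\ell\rangle$ with $\ell\nmid M$ generate a finite commutative algebra $\TT$ acting on these forms. The traces of the
Galois representations attached to eigenforms give a class function
\begin{equation}
\tau:{\rm Gal}(\overline\Q/\Q)\to\TT\,,\qquad\tau({\rm Frob}_\ell)=T_\ell\,,
\end{equation}
which factors through a finite extension unramified at the primes not dividing $M$. It vanishes at the identity and at complex
conjugation. On forms fixed by all the $\langle\ell\rangle$ the determinant is trivial, so that
\begin{equation}\label{trace}
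\tau(g)\tau(h)=\tau(gh)+\tau(gh^{-1})\,.
\end{equation}
The following lemma adapts the fact that the Hecke algebra mod 2 of level one is generated by $T_3$ and $T_5$ \cite{NS,Be}.

\medskip
\n{\bf Lemma 6.} Let $H$ be a form mod 2 of level $M$, fixed by the $\langle\ell\rangle$, supported on exponents prime to $M$,
and such that $T_\ell^2H=0$ for all $\ell\nmid M$. Suppose that for every $p\mid M$ the function
$\varphi(g)=a_{\tau(g)H}(1)$ factors through an extension unramified at $p$. Let $R$ be the image of $\TT$ in
${\rm End}(\TT H)$, and let $\mm\subset R$ be the linear span of the $T_\ell$. Then $\mm$ is an ideal and $\mm^3=0$. Moreover
$T_\ell$ mod $\mm^2$ depends only on $\ell$ mod 8, and vanishes if $\ell\equiv\pm1$ mod 8.

\medskip
\n{\it Proof.} By Chebotarev's theorem $\mm$ is the span of the $\tau(g)$. By (\ref{trace}) it is closed under products, so it
is an ideal and $R=\F_2+\mm$. It is nilpotent because $\tau(g)^2=0$.

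Let $\iota$ lie in an inertia group at $p\mid M$, and put $\rho=\tau(g\iota)-\tau(g)$. By hypothesis the coefficient of $q$ in
$\rho H$ is zero. By (\ref{trace}) the same is true of $\tau(h)\rho H$ for all $h$, and hence of $T_m\rho H$ for all $m$ prime
to $M$. Thus $\rho H=0$, that is, $\rho=0$ in $R$.

Next, (\ref{trace}) gives $\tau(gh^2)=\tau(g)+\tau(gh)\tau(h)$. So the closed subgroup
\begin{equation}
\{h:\ \tau(gh)\equiv\tau(g)\bmod\mm^2\ \text{for all }g\}
\end{equation}
contains all squares and all inertia groups at odd primes. It follows that $\tau$ mod $\mm^2$ factors through
${\rm Gal}(\Q(\zeta_8)/\Q)$. It vanishes at the identity and at complex conjugation, which proves the last assertion. By
Nakayama's lemma $\mm$ is now generated by two elements, each of square zero. Hence $\mm^3=0$.

\medskip
\n{\it Proof of Theorem 5.} By (i) we have $T(\ell^2)N\subset2N$. If $\ell^2\nmid m$, formula (\ref{hecke}) expresses
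$a_F(m\ell^{2i})$ as the $m$-th coefficient of $P_i(T(\ell^2))F$, where
\begin{equation}
P_0=1\,,\qquad P_1=X-\chi(\ell)\leg{-m}\ell\ell^{-2}\,,\qquad P_{i+1}=XP_i-\ell^{-3}P_{i-1}\,.
\end{equation}
The constant term of every $P_i$ is odd when $\ell\nmid m$. Therefore, for $m$ squarefree and $x$ odd,
\begin{equation}\label{squares}
a_F(mx^2)=a_{F'}(m)\quad\text{for some }F'\in N,\quad\text{with }F'-F\in2N\text{ if }(m,x)=1\,.
\end{equation}
So it suffices to treat squarefree indices. From now on $d,m,n$ are odd and squarefree. We prove by induction on $r\in\Z$ that
\begin{equation}\label{ind}
v(a_F(m))\geq\min(r,t(m))\qquad\text{for all }F\in N\text{ and all }m\,.
\end{equation}
This holds when $r$ is sufficiently negative. Assume it for $r$, fix $F\in N$, and write $a=a_F$ and
\begin{equation}
\ep(m)=2^{-r}a(m)\bmod2\qquad(t(m)\geq r)\,.
\end{equation}
We must show that $\ep(m)=0$ whenever $t(m)>r$. This is done in three steps.

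\medskip
\n{\bf 1}: We attach a form mod 2 to each $d$ with $t(d)\geq r-1$. Put
\begin{equation}
F_d=\sum_{(i,2d)=1}a(di)q^i\,,\qquad\vartheta_d=\sum_{x\geq1,\ (x,2d)=1}q^{x^2}\,,\qquad
G_d=2^{-r}\big(F_d-a(d)\vartheta_d\big)\,.
\end{equation}
By (\ref{squares}) and (\ref{ind}), $G_d$ has coefficients in $\Z_2$. At a non-square exponent this is because $t(di)\geq r$.
At a square exponent it is because the $d$-th coefficient of any element of $2N$ is divisible by $2^r$.

Choose a holomorphic $\widetilde F\equiv F$ mod $2^{r+1}$ as in Definition 4, of weight $k+\frac12$. By \cite{Sh}, section 1,
$\widetilde F_d$ has the same weight and the character $\psi=\chi\leg d\cdot$, while $\vartheta_d$ has weight $\frac12$ and
trivial character. Their levels involve only the primes dividing $2d$. Now $\theta\equiv1$ mod 2, $\theta^2\equiv1$ mod 4 and
$v(a(d))\geq r-1$. Hence
\begin{equation}\label{lift}
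G_d\equiv2^{-r}\big(\widetilde F_d\,\theta-a(d)\,\vartheta_d\,\theta^{2k+1}\big)\bmod2\,.
\end{equation}
So $G_d$ is a form mod 2 whose level involves only the primes dividing $2d$. For $m>1$ prime to $d$, its $m$-th coefficient is
$\ep(dm)$.

We claim that the coefficient of $q$ in $T_\ell^2G_d$ vanishes mod 2 for all $\ell\nmid d$. This coefficient is the sum of
$a_{G_d}(\ell^2)$ and of the coefficient of $q$ in $\langle\ell\rangle G_d$. Up to a common sign, $\langle\ell\rangle$ acts on
the two terms of (\ref{lift}) by $\psi(\ell)$ and by 1. So the second contribution is $2^{-r}(\psi(\ell)-1)a(d)$. For the
first, we use (i), (\ref{hecke}) and $\leg{-1}\ell\equiv\ell$ mod 4 to get
\begin{equation}
a(d\ell^2)\equiv\big(1+\ell-\ell\psi(\ell)\big)a(d)\bmod2^{r+1}\,.
\end{equation}
The first contribution is thus $2^{-r}\ell(1-\psi(\ell))a(d)$, and the two cancel mod 2.

Since $\TT$ is finite, every odd class mod 8 contains arbitrarily large distinct primes $\ell,\ell'$ with $T_\ell=T_{\ell'}$.
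For such a pair the claim gives
\begin{equation}\label{twin}
\ep(d\ell\ell')=0\,.
\end{equation}

\n{\bf 2}: Let $t(n)\geq r$. We check that Lemma 6 applies to $H=2^{-r}F_n$ mod 2. As in step 1, $H$ is the reduction of
$2^{-r}\widetilde F_n\theta$. This form has a real character, so the $\langle\ell\rangle$ fix $H$. Modulo 2, the expression
(\ref{hecke}) is the square of the operator $a(i)\mapsto a(\ell i)+a(i/\ell)$. Since $T(\ell^2)F\in2N$, we obtain
$T_\ell^2H=0$.

Let $p\mid n$ and put $d=n/p$, so that $t(d)\geq r-1$. For $\ell\nmid n$,
\begin{equation}
\varphi({\rm Frob}_\ell)=\ep(dp\ell)=a_{T_\ell T_pG_d}(1)\,.
\end{equation}
But $T_pG_d$ has level prime to $p$. By Chebotarev's theorem, $\varphi$ therefore factors through an extension unramified at
$p$. Lemma 6 now yields:
\begin{enumerate}
\item[(a)] $\ep(nm)=0$ if $(m,n)=1$ and $t(m)\geq3$.
\item[(b)] If $\ep(n\ell\ell')=0$ for all distinct $\ell,\ell'$ not dividing $n$, then $\ep(n\ell)$ depends only on $\ell$ mod
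8, and vanishes for $\ell\equiv\pm1$ mod 8.
\end{enumerate}

\n{\bf 3}: By (a), $\ep(m)=0$ for $t(m)\geq\max(r,0)+3$. We descend on $t(m)$. Let $t(m)>\max(r,0)$, and suppose that $\ep$
vanishes on the integers with more prime factors than $m$. Apply (b) with $n=m/p$, for $p\mid m$. It shows that $\ep(m)=0$ if
some prime factor of $m$ is $\pm1$ mod 8. It also shows that $\ep(m)$ is unchanged when a prime factor is replaced by a new
prime in the same class mod 8.

If two prime factors of $m$ are congruent mod 8, we replace them by a pair as in (\ref{twin}) and find $\ep(m)=0$. In the
remaining case $m$ can be replaced by 3, 5 or 15, and $\ep(m)=0$ by (ii). If $r<0$ we also need $\ep(1)=0$, which is part of
(ii). This completes the induction.

\section{Congruences between jagged partitions and $L$-values}

\n{\bf Definition 7.} Write $-4n=Dy^2$, where $D$ is the discriminant of $\Q(\sqrt{-n})$, and let $\chi_D$ be the character of
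this field. For odd $k\geq3$ put
\begin{equation}\label{cohen}
E_k(n)=L(1-k,\chi_D)\sum_{d\mid y}\mu(d)\chi_D(d)\,d^{k-1}\sigma_{2k-1}(y/d)\,.
\end{equation}
For $k=1$, let $E_1(n)=r_3(n)$ be the number of representations of $n$ as a sum of three squares.

\medskip
For $k\geq3$, $E_k(n)$ is Cohen's number $H(k,4n)$, a non-zero rational number. With a suitable constant term,
$\sum E_k(n)q^n$ is a holomorphic form of weight $k+\frac12$ on $\Gamma_0(4)$, on which $T(\ell^2)$ has the eigenvalue
$1+\ell^{2k-1}$ \cite{Co}. The same is true for $k=1$, where the series is $\theta^3$.

\medskip
\n{\bf Theorem 8.} Let $1\leq h\leq8$, and let $k$ be a positive integer with $k\equiv-1$ mod $2^h$. For every $n\geq1$ such
that $E_k(n_0)\neq0$,
\begin{equation}\label{main}
j(n)\equiv\frac{j(n_0)}{E_k(n_0)}\,E_k(n)\quad\bmod\ 2^{\,b(n)+h}\,.
\end{equation}

\n{\it Proof.} Fix $n_0=2^am_0$, and hence $\beta$. Put $\chi=\leg2\cdot^a$, and for any series $F$ set
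\begin{equation}
F^*=\sum_{m\equiv m_0\ (8)}a_F(2^am)\,q^m\,.
\end{equation}
This operation is composed of the operator $U_2$ and of twists by real characters mod 8. It maps $\cM_\kappa(1)$ to
$\cM_\kappa(\chi)$ \cite{Sh}, and it commutes with $T(\ell^2)$ by (\ref{hecke}).

We first bring the Eisenstein series to weight $-\frac12$. Let $P=1-24\sum\sigma(n)q^n$. If $F$ is modular of weight $w$, then
$q\,dF/dq-wPF/12$ is modular of weight $w+2$. Also, $P$ is a 2-adic limit of forms of level one whose weights tend to 2
(\cite{Se}, section 2). Hence $q\,d/dq$ maps $\cM_\kappa(\chi)$ to $\cM_{\kappa+2}(\chi)$. Applying it $2^i-(k+1)/2$ times and
letting $i\to\infty$, we see that
\begin{equation}
E=\sum_{m\equiv m_0\ (8)}m^{-(k+1)/2}E_k(2^am)\,q^m
\end{equation}
is a 2-adic form. By (\ref{hecke}) it satisfies $T(\ell^2)E=\mu_\ell E$, with $\mu_\ell=\ell^{-k-1}(1+\ell^{2k-1})$. We have
\begin{equation}\label{mu}
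\mu_\ell-e_\ell=\ell^{-k-1}(\ell^{k+1}-1)(\ell^{k-2}-1)\equiv0\bmod2^{h+3}\,.
\end{equation}

Choose the constant $c$ so that $Z=f^*-cE$ has no term in $q^{m_0}$, and consider
\begin{equation}
N=2^{-\beta-2}\cL^*+\Z_2\cdot2^{1-\beta}f^*+\Z_2\cdot2^{-\beta-h}Z\,.
\end{equation}
Condition (ii) of Theorem 5 concerns only the exponent $m_0$, and it holds by Lemma 3. Condition (i) holds on the first two
summands by Proposition 2. For the third, we write
\begin{equation}
(T(\ell^2)-e_\ell)Z=(T(\ell^2)-e_\ell)f^*+(\mu_\ell-e_\ell)(Z-f^*)\,.
\end{equation}
After multiplication by $2^{-\beta-h}$, the first term lies in $2^{8-\beta-h}\cL^*$, which is contained in $4N$ because
$h\leq8$. The second term then lies in $4N$ by (\ref{mu}).

Theorem 5 now gives, for $n=2^am$ with $m\equiv m_0$ mod 8, the bound $v(j(n))\geq b(n)-1$ and the congruence
\begin{equation}
j(n)\equiv\left(\frac{m_0}m\right)^{(k+1)/2}\frac{j(n_0)}{E_k(n_0)}\,E_k(n)\quad\bmod\ 2^{\,b(n)+h}\,.
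\end{equation}
The factor $(m_0/m)^{(k+1)/2}$ is congruent to 1 mod $2^{h+2}$, so it can be dropped.

\medskip
To illustrate (\ref{main}), take $k=3$, $h=2$ and $n=23$, so that $n_0=15$ and $b(n)=5$. The two $L$-values are $-48$ and $-16$,
and the theorem says that $j(23)\equiv3\,j(15)$ mod $2^7$. Indeed,
\begin{equation}
j(23)-3\,j(15)=17728-3\cdot1472=2^{10}\cdot13\,.
\end{equation}

\n{\bf Corollary 9.} Suppose that $n$ is not a square. Then $\delta(n)\geq0$. If moreover $\beta=2$, then
\begin{equation}\label{three}
j(n)\equiv r_3(n)\quad\bmod\ 2^{\,t(n)+3}\,.
\end{equation}
In particular, for squarefree $n>1$ with $n\not\equiv7$ mod 8, we have $\delta(n)=0$ if and only if the class group of
$\Q(\sqrt{-n})$ has no element of order 4.

\medskip
\n{\it Proof.} If $\beta=4$, apply Theorem 5 to $2^{-6}\cL^*+\Z_2\cdot2^{-4}f^*$. Its hypotheses hold by Proposition 2 and
Lemma 3, and it gives $\delta(n)\geq0$.

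Let $\beta=2$. For squarefree $n>3$, Gauss's formula says that $r_3(n)$ is 12 times the class number if $n\equiv1,2$ mod 4, and
24 times the class number if $n\equiv3$ mod 8. By genus theory the class group has 2-rank $t(n)$ and $t(n)-1$ respectively. So
$v(r_3(n))\geq t(n)+2$, with equality exactly when there is no class of order 4. This also holds for $n=2,3$. The inequality
extends to all non-squares, since $r_3(n)$ divides $r_3(nx^2)$ for $n$ squarefree. Finally, $j(n_0)/r_3(n_0)$ is a 2-adic unit,
by Lemma 3, the table in the appendix and the relation $r_3(4n)=r_3(n)$. Theorem 8 with $k=h=1$ now gives (\ref{three}), and
the other assertions follow.

\medskip
The same tools show that the modulus 64 found in \cite{FJM} is never exceeded on a progression $rn+s$ with $r$ and $s$ coprime.

\medskip
\n{\bf Corollary 10.} If $(r,s)=1$, then $j(rn+s)\not\equiv0$ mod 128 for infinitely many $n$.

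\medskip
\n{\it Proof.} Passing to a subprogression, we may assume that $8\mid r$. If $s\equiv3,5$ mod 8, take a prime in the
progression. If $s\equiv1$ mod 8, take a product $pp'$ of distinct primes with $p\equiv p'\equiv3$ mod 8. By R\'edei's criterion
there is no class of order 4 in these cases, so the valuation is 3 or 4.

If $s\equiv7$ mod 8, take $pp'$ with $p\equiv3$ and $p'\equiv5$ mod 8. The series
$H=\frac1{64}\sum_{m\equiv7\,(8)}j(m)q^m$ is integral \cite{FJM}. Its reduction is a form mod 2 of level a power of 2, killed
by every $T_\ell^2$ in view of Proposition 2. Lemma 6 gives $T_pT_{p'}H=T_3T_5H$. Hence $j(pp')\equiv j(15)\equiv64$ mod 128.

\section{Distribution of the power of 2}

Throughout this section $k=255$, so that Theorem 8 holds with $h=8$. With $\chi_D$ as in Definition 7, consider the Galois
module $A_n=(\Q_2/\Z_2)(1-k)\otimes\chi_D$ and its group of locally trivial classes
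\begin{equation}
X_n=\ker\Big(H^1(\Q,A_n)\to\prod_\nu H^1(\Q_\nu,A_n)\Big)\,,
\end{equation}
where $\nu$ runs over all places of $\Q$. We write $\#X_n=2^{s(n)}$.

\medskip
\n{\bf Theorem 11.} Fix $a\geq0$ and an odd residue class mod 8. Let $n=2^am$, where $m>1$ runs over the squarefree integers
in this class. Then
\begin{equation}\label{ds}
\min(\delta(n),8)=\min(s(n),8)\,.
\end{equation}
For $e=0,1,\dots,7$, the $m$ for which $v(j(n))=b(n)+e$ have relative natural density
\begin{equation}
\pi_e=2^{-e}\prod_{i>e}(1-2^{-i})\,.
\end{equation}

The proof relies on the two lemmas that follow.

\medskip
\n{\bf Lemma 12.} If $t(n)\geq1$, then $X_n$ is finite and
\begin{equation}
v\big(L(1-k,\chi_D)\big)=t(n)+s(n)+v\big(\#H^0(\Q_2,A_n)\big)-1\,.
\end{equation}

\n{\it Proof.} Let $S$ consist of $\infty$, 2 and the $t(n)$ odd primes dividing $D$. Let $H^i_c$ denote the cohomology with
compact support of $\Z[1/2D]$, formed with the places in $S$, and put $B=\Z_2(1-k)\otimes\chi_D$. The equivariant Tamagawa
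number conjecture for Tate motives over abelian fields was proved at non-positive twists by Burns and Greither \cite{BG} away
from 2, and by Flach \cite{Fl} at 2. We apply it to $\Q(\sqrt{-n})$ at the twist $1-k$, and specialize to the character
$\chi_D$. Since $k$ and $\chi_D$ are both odd, no period or regulator occurs, and the Euler factor at 2 is a 2-adic unit. The
theorem then states that the groups $H^i_c(B)$ are finite and that
\begin{equation}\label{tnc}
v\big(L(1-k,\chi_D)\big)=\sum_{i=1}^3(-1)^i\,v\big(\#H^i_c(B)\big)\,.
\end{equation}

By finiteness, $H^{i+1}_c(B)\cong H^i_c(A_n)$. In particular $H^1_c(B)=H^0_c(A_n)=0$. At a prime outside $S$ there is no
non-zero unramified class, because Frobenius acts on $A_n$ by a scalar different from 1. The defining sequence of $H^*_c$
therefore reads
\begin{equation}
0\to H^0(\Q,A_n)\to\bigoplus_{\nu\in S}H^0(\Q_\nu,A_n)\to H^2_c(B)\to X_n\to0\,.
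\end{equation}
Complex conjugation, and a generator of tame inertia at each odd $p\mid D$, act on $A_n$ by $-1$. So $H^0(\Q_\nu,A_n)$ has order
2 at these $t(n)+1$ places, and so has $H^0(\Q,A_n)$. By Poitou--Tate duality $H^3_c(B)$ is dual to
$H^0(\Q,(\Q_2/\Z_2)(k)\otimes\chi_D)$, which has order 2 by the same consideration of inertia. Substituting in (\ref{tnc}) gives
the lemma.

\medskip
\n{\bf Lemma 13.} Let $V$ be a finite set of places containing 2 and $\infty$. Let $n$ run over the positive squarefree integers
with a prescribed class in $\Q_\nu^\times/\Q_\nu^{\times2}$ for each $\nu\in V$. For every $e\geq0$, those with $s(n)=e$ have
relative density $\pi_e$.

\medskip
\n{\it Proof.} We apply the non-self-dual case of Theorem 2.14 of \cite{Sm2} to the quadratic twists of
$A=(\Q_2/\Z_2)(1-k)$, whose dual is $A^\vee=(\Q_2/\Z_2)(k)$. We take the local condition $W_\nu=0$ at each $\nu\in V$. The local
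conditions of \cite{Sm1} at the other primes are divisible subgroups of $H^1(\Q_p,A_n)$. This group is finite, so they vanish
too. The Selmer group of $A_n$ is thus $X_n$. The hypotheses of the theorem are the following.

First, $A$ must be potentially favored and uncofavored, and $A[2]$ must have no extra automorphisms. These are conditions on
submodules and automorphisms of $A[2]$. They hold, and every twist is favored, because $A[2]$ has order 2.

Second, $A$ must lack self-dual structure: no isomorphism $A[2]\cong A^\vee[2]$ may identify the connecting maps of $A[4]$ and
$A^\vee[4]$ on all procyclic subgroups. Here $A[4]=\Z/4$ has trivial action and $A^\vee[4]=\mu_4$. The connecting maps differ
at complex conjugation.

Third, neither $A$ nor $A^\vee$ may have a non-zero universal Selmer element. Such an element would be a homomorphism from the
Galois group to $\F_2$ that vanishes on every procyclic subgroup. So there is none.

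The conclusion involves the integer
\begin{equation}
u=\sum_{\nu\in V}\Big(\dim\ker\big(H^1(\Q_\nu,A[2])\to H^1(\Q_\nu,A_n)\big)-\dim H^0(\Q_\nu,A[2])\Big)\,.
\end{equation}
Each kernel is $H^0(\Q_\nu,A_n)/2$, and each $H^0(\Q_\nu,A_n)$ is finite, cyclic and non-zero. Hence $u=0$. The theorem now
states that the ranks $r_i=\dim2^{i-1}X_n[2^i]$ have the following limiting law. The rank $r_{i+1}$ is distributed as the
nullity of a random $r_i\times r_i$ matrix over $\F_2$, and $r_1$ as the nullity of a random square matrix whose size tends to
infinity. This is the Cohen--Lenstra law, which gives a group $X$ the mass $\prod_{i\geq1}(1-2^{-i})/\#{\rm Aut}\,X$. The total
mass of the groups of order $2^e$ is $\pi_e$ \cite{CL}.

\medskip
\n{\it Proof of Theorem 11.} For these $n$ the integer $y$ in (\ref{cohen}) is a power of 2, so the sum over $d$ is odd. The
group $H^0(\Q_2,A_n)$ depends only on $n_0$. By Lemma 12 there is thus a constant $C$, depending only on $n_0$, such that
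\begin{equation}\label{const}
v\left(\frac{j(n_0)}{E_k(n_0)}E_k(n)\right)=b(n)+s(n)+C\,.
\end{equation}
Theorem 8 gives $\min(\delta(n),8)=\min(s(n)+C,8)$.

To find $C$ we take the minimum over $m>1$. The minimum of $s(n)$ is 0 by Lemma 13. The minimum of $\delta(n)$ is also 0.
Indeed $\delta(n)\geq0$ by Corollary 9, and if $m_0\neq1$ then $\delta(n_0)=0$ by Lemma 3. If $m_0=1$, we take $m=33$ for $a$
even and $m=65$ for $a$ odd; since $r_3(33)=r_3(130)=48$, (\ref{three}) gives $\delta(n)=0$. Hence $C=0$, which is (\ref{ds}).
The densities now follow from Lemma 13.

\medskip
Finally, we remove the restriction on square factors.

\medskip
\n{\bf Corollary 14.} The set of all positive integers $n$ for which $0\leq\delta(n)\leq7$ has lower density at least
$1-\pi^2/1024>0.99$. For these $n$, the valuation of $j(n)$ is that of the right hand side of (\ref{main}), with $k=255$.
Moreover, for every real $\xi$,
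\begin{equation}
\limsup_{Y\to\infty}\left|\frac1Y\,\#\Big\{n\leq Y:\ \frac{v(j(n))-\log\log Y}{\sqrt{\log\log Y}}\leq\xi\Big\}
-\frac1{\sqrt{2\pi}}\int_{-\infty}^\xi e^{-x^2/2}dx\right|\leq\frac{\pi^2}{1024}\,.
\end{equation}

\n{\it Proof.} Write $n=2^amx^2$ with $m,x$ odd and $m$ squarefree. The case $m=1$ has density zero. The sum in (\ref{cohen})
is multiplicative in $y$. Its factor at $p^i\,\|\,x$ is
$\sigma_{2k-1}(p^i)-\chi_D(p)p^{k-1}\sigma_{2k-1}(p^{i-1})$. This is odd if $p\nmid m$, and it has the same valuation as
$\sigma(p^i)$ if $p\mid m$. Theorem 8 and (\ref{const}) therefore give
\begin{equation}
\min(\delta(n),8)=\min(s(n)+w(n),8)\,,\qquad w(n)=\sum_{p^{2i+1}\|\,n}v(\sigma(p^i))\,.
\end{equation}

Divide the integers into families according to $a$, $x$ and $(m,x)$. Each family has a density, and these densities add up to 1.
On each family $w(n)$ is a constant $w$, and $s(n)$ has the law of Lemma 13. Since
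$\sum_{e\leq c}\pi_e=\prod_{i>c}(1-2^{-i})\geq1-2^{-c}$, the proportion with $s(n)+w\geq8$ is at most $2^{w-7}$. Using
$2^{v(\sigma(p^i))}\leq\sigma(p^i)$, we see that the mean of $2^w$ over the families is at most
\begin{equation}
\prod_p\Big(1+\Big(1-\frac1p\Big)\sum_{i\ \rm odd}\frac{\sigma(p^i)-1}{p^{2i+1}}\Big)
\leq\prod_p\Big(1+\frac1{p^2-1}\Big)=\frac{\pi^2}8\,.
\end{equation}
This proves the first assertion, and the second is immediate from (\ref{main}). The third follows from the Erd\H os--Kac
theorem, because $t(n)$ differs from the number of prime factors of $n$ by a quantity of bounded mean.

\medskip
\n{\bf Remark 15.} We conjecture that the densities in Theorem 11 are correct for all $e\geq0$. This would make $\log\log n$ the
normal order of $v(j(n))$, with an exact Erd\H os--Kac law. The present method stops at $e=7$ because the power $2^8$ in
Proposition 2 cannot be increased. Indeed,
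\begin{equation}
(T(9)-e_3)f=-\frac{2^8}{27}\,f\la(1-\la)\,.
\end{equation}
Beyond that precision, the cuspidal part of $f$ has to be controlled together with the $L$-values.

\appendix
\section{Proof of Lemma 3}

Put $G=\theta^3\Phi$. The following values are obtained directly from the definitions:
\begin{equation}
\begin{array}{c|cccccccc}
n&1&2&3&5&6&10&15&30\\ \hline
b(n)&2&2&3&3&3&3&6&4\\
j(n)&2&4&8&24&40&232&1472&116624\\
r_3(n)&6&12&8&24&24&24&0&48\\
a_G(n)&1&6&16&60&92&316&896&5080
\end{array}
\end{equation}
Every integer in the lemma is $4^in$ with $n$ in this table, and $b(4^in)=b(n)$. The forms of weight $\frac72$ on $\Gamma_0(4)$
are spanned by $\theta^7=1+14q+\cdots+574q^4+\cdots$ and $G=q+\cdots+32q^4+\cdots$. The operator
$U_4:\sum a(n)q^n\mapsto\sum a(4n)q^n$ preserves this space, so that
\begin{equation}\label{ufour}
U_4\theta^7=\theta^7+560\,G\,,\qquad U_4G=32\,G\,.
\end{equation}
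We also have $U_4\theta^3=\theta^3$.

By Jacobi's four-square formula $\theta^4=1+8K$, where $K$ mod 2 is supported on the squares and their doubles. Hence
\begin{equation}
f=2\theta^3-\theta^7+64\,K^2f\equiv2\theta^3-\theta^7+64\,K(q^2)\bmod128\,.
\end{equation}
Together with (\ref{ufour}), this gives
\begin{equation}
a_f(4^in)\equiv a_f(n)-560\,(1+32+\cdots+32^{i-1})\,a_G(n)
\end{equation}
modulo 64 for all $n$, and modulo 128 for $n=15$. The last term is always divisible by 16. It is divisible by 32 for $n=30$
and by 128 for $n=15$. In every case $v(j(4^in))=v(j(n))$, and the first assertion is read from the table.

For the second assertion, note that $b(n)+2\leq8$ and that $2^8$ divides $f\la^i$ for $i\geq2$. Since $\theta^8\equiv1$ mod 16,
we also have $f\la=16\,\theta^{-5}\Phi\equiv16\,G$ mod $2^8$. It remains to check that $v(a_G(4^in))\geq b(n)-2$, and this is
clear from the table and (\ref{ufour}).

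\end{document}
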